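\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\lm}{\lambda}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\large\bf The Critical Curve of the Brownian Polymer in a Poissonian Medium}\\[1ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider Brownian motion in $\R^d$, $d\ge3$, in a space-time Poissonian potential with intensity $\nu$, at inverse temperature $\beta$. We sharpen the estimates of Comets and Yoshida on the critical curve $\nu=\nu_*(\beta)$. We obtain: (i) comparison of the attractive branch with the curves $\nu\propto(e^\beta-1)^{-\alpha}$, with the optimal exponents $\alpha=1+2/d$ and $\alpha=2$; (ii) the exact low density equivalent $\nu_*(\beta)\sim\frac{\pi d}2(1+\frac2d)^{d/2}\beta^{-1}e^{-(1+2/d)\beta}$; (iii) the exact high density equivalent of both branches, and the rate at which the repulsive branch reaches zero temperature.
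\end{abstract}

\tableofcontents

\section{Introduction}

This article is about the phase diagram of the directed polymer of Comets and Yoshida \cite{CY05,CY13}. Under $P$, let $B$ be a Brownian motion in $\R^d$ with $B_0=0$. Under $Q$, let $\eta$ be a Poisson process on $\R_+\times\R^d$ with intensity $\nu\,ds\,dx$. Write $U(x)$ for the ball of volume one around $x$, and
$$V_t=V_t(B)=\{(s,x):0<s\le t,\ x\in U(B_s)\}.$$
For $\beta\in\R$, the polymer measure is
$$d\mu_t=Z_t^{-1}e^{\beta\eta(V_t)}\,dP,\qquad Z_t=P[e^{\beta\eta(V_t)}].$$
The Poisson points attract the path when $\beta>0$ and repel it when $\beta<0$. Throughout, $d\ge3$. The quenched and annealed free energies then agree for $\beta\in[\beta_c^-(\nu),\beta_c^+(\nu)]$. Outside this interval they differ, and the end point of the polymer localizes.

Comets and Yoshida \cite{CY13} located the critical values by differentiating the free energy along the curves $\nu|e^\beta-1|^\alpha=\mbox{const}$. They deduced that $\beta_c^+\asymp\ln(1/\nu)$ at low density and $|\beta_c^\pm|\asymp\nu^{-1/2}$ at high density. To our knowledge these are still the best estimates for this model; see also the survey \cite[Section 8]{CC}. Their exponents do not depend on $d$, and they degenerate at low temperature.

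The dimension is known to enter related models through the number $1+2/d$. For polymers on $\Z^d$, Junk \cite{Ju} and Junk and Lacoin \cite{JL1,JL2,JL3} showed that the normalized moment of this order grows subexponentially exactly when the two free energies agree. For the heat equation with L\'evy noise, where the balls are replaced by points, Berger, Chong and Lacoin \cite{BCL} proved that there is no high temperature phase. The function $z^{1+2/d}|\ln z|$ appears in their existence condition.

Pinning by rare large rewards is also relevant. Its critical density was found on the exponential scale in \cite{BCT,To}. Non-rigorous renormalization schemes for strongly disordered pinning \cite{TC,Mo} are closely related to the coalescence equation of Derrida and Retaux \cite{DR,CDDS}.

Our aim is to find the optimal exponents in the estimates of \cite{CY13} for $\beta_c^+$, and to replace the orders of magnitude by exact equivalents. The first step is to transfer the lattice moment criterion to the present model and to interpolate the moment of order $1+2/d$ instead of the free energy. The low density constant needs a second argument. It comes from the volume of a polytope, which describes the chains of Poisson points that outweigh all their subchains.

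Section 2 fixes notation and recalls what is known, and Section 3 states the results. The moment criterion is proved in Section 4 and applied in Section 5. Section 6 treats low density.

\section{The model and its two phases}

\subsection{Notation}

We set
$$\lm=\lm(\beta)=e^\beta-1,\qquad q=1+\frac2d\in(1,2),\qquad \chi_{s,x}={\bf 1}\{B_s\in U(x)\}.$$
Let $r$ be the radius of $U(0)$, and let $P^x$ be the Wiener measure started at $x$. The normalized partition functions are
$$W^x_t=P^x[\zeta_t],\qquad W_t=W_t^0,\qquad\mbox{where }\ \zeta_t=e^{\beta\eta(V_t)-\nu\lm t}.$$
They have mean one. The heat kernel $g_s$ satisfies
\begin{equation}\label{heat}
\int g_s^{1+\gamma}=\Big(\frac{c_\gamma}s\Big)^{\gamma d/2},\qquad c_\gamma=\frac{(1+\gamma)^{-1/\gamma}}{2\pi},\qquad\gamma>0 .
\end{equation}
In particular $\int g_s^q=c_*/s$, with $c_*=c_{2/d}=q^{-d/2}/(2\pi)$.

We will use the size-biased law $\widetilde Q^x_t=W_t^x\,Q$, and write $\widetilde Q_t=\widetilde Q_t^0$. By Fubini's theorem, it is obtained by drawing a path $B$ from $P^x$, called the spine, and then a Poisson process with intensity $\nu(1+\lm{\bf 1}_{V_t(B)})$. For $\beta>0$ this gives
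\begin{equation}\label{spine}
\eta=\eta^0+\sum_{\tau\in\Pi,\ \tau\le t}\delta_{(\tau,\,B_\tau+e_\tau)}.
\end{equation}
Here $\eta^0$ has law $Q$, $\Pi$ is a Poisson process of rate $\nu\lm$ on $(0,\infty)$, the $e_\tau$ are uniform in $U(0)$, and all these are independent of each other and of $B$. We write $\mathbb P,\mathbb E$ for probabilities and expectations in this construction.

For $u>-1$, define
$$f_0(u)=u-\ln(1+u),\qquad f_q(u)=(1+u)^q-1-qu,\qquad \alpha_\theta(u)=\frac{uf'_\theta(u)}{f_\theta(u)}\quad(\theta=0,q),$$
with $\alpha_\theta(0)=2$.

\subsection{Earlier results}

The following facts are contained in \cite[Theorems 2.2.1 and 5.3.1, Lemma 7.1.1]{CY13}.

\begin{theorem}\label{old}
\begin{description}
\item[(a)] $t^{-1}\ln Z_t$ converges a.s.\ and in $L^2(Q)$ to a number $p(\beta,\nu)\le\nu\lm$.
\item[(b)] The difference $\nu\lm-p$ is continuous. It is non-decreasing in $\nu$, and in $|\beta|$ on each half-line.
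\item[(c)] For $\beta\ne0$, this difference is zero for small $\nu$ and positive for large $\nu$.
\end{description}
\end{theorem}

The two phases are $\cD=\{(\beta,\nu):p=\nu\lm\}$ and its complement $\cL$. For $\beta\neq0$ there is thus $\nu_*(\beta)\in(0,\infty)$ such that
$$(\beta,\nu)\in\cD\iff\nu\le\nu_*(\beta).$$
The critical values $\beta_c^\pm(\nu)$ are the extremities of $\{\beta:(\beta,\nu)\in\cD\}$. The lower one is finite for $\nu>\nu_c$, where $\nu_c=\lim_{\beta\to-\infty}\nu_*(\beta)$ is known to be positive.

Put $\lm^\pm(\nu)=|\lm(\beta_c^\pm(\nu))|$. Theorem 3.2.1 of \cite{CY13} states that
\begin{align}
\Big(\frac{\nu_0}\nu\Big)^{1/\alpha}&\le\frac{\lm^+(\nu)}{\lm^+(\nu_0)}\le\Big(\frac{\nu_0}\nu\Big)^{1/2},&&0<\nu_0<\nu,\label{plus}\\
\Big(\frac{\nu_0}\nu\Big)^{1/2}&\le\frac{\lm^-(\nu)}{\lm^-(\nu_0)}\le\Big(\frac{\nu_0}\nu\Big)^{1/\alpha},&&\nu_c<\nu_0<\nu,\label{minus}
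\end{align}
with $\alpha=\alpha_0(\lm^+(\nu_0))$ in \eqref{plus} and $\alpha=\alpha_0(-\lm^-(\nu_0))$ in \eqref{minus}. The first exponent tends to $1$ as $\nu_0\to0$. The second tends to $\infty$ as $\nu_0\to\nu_c$.

We also need the Gaussian polymer of \cite{RT}. For a space-time white noise $\xi$ and $b\ge0$, its free energy gap is
$$\psi(b)=-\lim_{t\to\infty}t^{-1}\,Q\ln P\big[e^{b\xi(V_t)-b^2t/2}\big].$$
This function is non-negative and non-decreasing. We set $b_c=\sup\{b:\psi(b)=0\}$.

\section{Main results}

\subsection{Shape of the critical curve}

\begin{theorem}\label{shape}
On the whole of $\R\setminus\{0\}$,
$$\beta\mapsto\nu_*(\beta)\,\lm(\beta)^2\ \mbox{ is non-decreasing},\qquad
\beta\mapsto\nu_*(\beta)\,f_q(\lm(\beta))\ \mbox{ is non-increasing}.$$
\end{theorem}

On each half-line, the first assertion is the part of \eqref{plus}--\eqref{minus} with exponent $1/2$. The second assertion improves the other part.

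\begin{corollary}\label{expo}
The bounds \eqref{plus} and \eqref{minus} hold with $\alpha_q$ in place of $\alpha_0$. In particular, for all $\nu_0$ and $\nu$ in their ranges,
$$\eqref{plus}\ \mbox{holds with }\alpha=1+\frac2d,\qquad \eqref{minus}\ \mbox{holds with }\alpha=1+\frac d2 .$$
In \eqref{plus}, the uniform exponents $1+2/d$ and $2$ are both optimal.
\end{corollary}

By Lemma \ref{calc} below, $\alpha_q>\alpha_0$ on $(0,\infty)$ and $\alpha_q<\alpha_0$ on $(-1,0)$. The improvement is therefore strict at every point of both branches.

\subsection{The ends of the critical curve}

\begin{theorem}[Low density]\label{low}
We have
$$\lim_{\beta\to+\infty}\beta\,e^{(1+2/d)\beta}\,\nu_*(\beta)=\frac{\pi d}2\Big(1+\frac2d\Big)^{d/2}.$$
Equivalently, as $\nu\searrow0$,
$$\beta_c^+(\nu)=\frac d{d+2}\left[\ln\frac1\nu-\ln\ln\frac1\nu+\ln\Big(\frac{\pi(d+2)}2\Big(1+\frac2d\Big)^{d/2}\Big)\right]+o(1).$$
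\end{theorem}

For comparison, \eqref{plus} with the exponent $\alpha_0$ only confines $\beta_c^+(\nu)/\ln(1/\nu)$ asymptotically to $[1/2,1]$.

\begin{theorem}[High density, and the threshold $\nu_c$]\label{high}
\begin{description}
\item[(a)] We have $0<b_c<\infty$. For $\beta>0$,
\begin{equation}\label{sand}
\frac{b_c^2}{\lm^2}\le\nu_*(\beta)\le\frac{q(q-1)\,b_c^2}{2f_q(\lm)},
\end{equation}
and for $\beta<0$ both inequalities are reversed. Hence, as $\nu\nearrow\infty$,
$$\beta_c^\pm(\nu)=\pm\, b_c\,\nu^{-1/2}+O(\nu^{-1}).$$
\item[(b)] We have $(\frac12+\frac1d)\,b_c^2\le\nu_c\le b_c^2$. For all $\nu>\nu_c$,
$$1-(\nu_c/\nu)^{2/(d+2)}\le e^{\beta_c^-(\nu)}\le1-(\nu_c/\nu)^{1/2}.$$
Hence $\beta_c^-(\nu)=\ln(\nu-\nu_c)+O(1)$ as $\nu\searrow\nu_c$.
\end{description}
\end{theorem}

\begin{remark}\rm
We do not show that the $O(1)$ term in (b) converges, and we do not claim that the exponent $1+d/2$ in \eqref{minus} is optimal. The path localization results of \cite{CY13} are not considered here.
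\end{remark}

\section{The phases and the moment of order $1+2/d$}

\subsection{The criterion}

\begin{proposition}\label{moment}
\begin{description}
\item[(a)] If $(\beta,\nu)\in\cD$, then $Q[W_t^q]=O(t^2)$ as $t\to\infty$.
\item[(b)] If $(\beta,\nu)\in\cL$, then $\liminf_{t\to\infty}t^{-1}\ln Q[W_t^q]>0$.
\end{description}
\end{proposition}

This is the analogue of the lattice results of \cite{Ju,JL1,JL2}. The idea of looking along the spine for a time block with a large partition function comes from \cite{JL1}. We begin with a standard coarse-graining lemma, in the manner of \cite{CV,La}.

\begin{lemma}\label{coarse}
There is $\varepsilon_0=\varepsilon_0(d)>0$ with the following property. If some $T>0$ and some event $E$ satisfy
$$Q(E)\le\varepsilon_0,\qquad\sup_{x\in[0,\sqrt T)^d}\widetilde Q_T^x(E^c)\le\varepsilon_0,$$
then $(\beta,\nu)\in\cL$.
\end{lemma}

\noindent Proof: Let $C_z=\sqrt T(z+[0,1)^d)$ for $z\in\Z^d$. For a probability measure $\pi$ on $C_0$, put
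$$W(z)=\int\pi(dx)\,P^x[\zeta_T;B_T\in C_z].$$
The Schwarz inequality, applied on $E$ and on $E^c$, gives $Q[W(z)^{1/2}]\le2\sqrt{\varepsilon_0}$. Jensen's inequality and Brownian scaling give
$$Q[W(z)^{1/2}]\le\sup_{x\in[0,1)^d}P^x\big(B_1\in z+[0,1)^d\big)^{1/2},$$
which is summable in $z$. So for $\varepsilon_0$ small, $\sum_zQ[W(z)^{1/2}]\le1/2$, uniformly in $\pi$ and $T$.

Now split $W_{kT}$ according to the cells visited at times $T,\dots,kT$, and use the subadditivity of the square root. Given the environment up to time $jT$, each term factorizes into its value at time $jT$ and a translate of some $W(z)$. The measure $\pi$ in this factor depends only on the past. By induction $Q[W_{kT}^{1/2}]\le2^{-k}$, so $Q\ln W_{kT}\le-2k\ln2$. \qed

\subsection{Proof of Proposition \ref{moment}}

(a) Let $\overline W_t=\int_{[0,1)^d}W_t^x\,dx$. We first prove that, in $\cD$,
\begin{equation}\label{tail}
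Q(\overline W_t\ge A)\le C_d\,(1+t)\,A^{-q},\qquad A,t>0 .
\end{equation}
Let $\kappa$ be the left-hand side. We may assume $\kappa>0$, and we have $A\kappa\le1$. With constants $M,R\ge2$ to be chosen, put
$$k=\lceil M/(A\kappa)\rceil\le(M+1)/(A\kappa),\qquad t_j=j(t+1),\qquad T=t_k.$$
Let $F_{j,z}$ be the event $\{\overline W_t\ge A\}$ translated by $(t_j+1,z)$. It depends on the environment between times $t_j+1$ and $t_{j+1}$. Let $E$ be the union of the $F_{j,z}$ over $0\le j<k$ and $z\in\Z^d$ with $|z|_\infty\le R\sqrt T$. Then
\begin{equation}\label{QE}
Q(E)\le k\,(3R\sqrt T)^d\,\kappa\le(3R)^d(M+1)^{1+d/2}\Big(\frac{1+t}{A^q\kappa}\Big)^{d/2}.
\end{equation}

Start the spine at $x\in[0,\sqrt T)^d$, and let $z_j+[0,1)^d$ be the unit cube that contains $B_{t_j}$. Given the spine and the environment up to time $t_j$, the density of $B_{t_j+1}$ on this cube is at least some $c_0=c_0(d)>0$. Given also $B_{t_j+1}=y$, the environment in the following time interval of length $t$ is distributed as under $\widetilde Q_t^y$. So $F_{j,z_j}$ has conditional probability at least
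$$c_0\,Q[\overline W_t;\overline W_t\ge A]\ge c_0A\kappa.$$
It follows that
$$\widetilde Q^x_T(E^c)\le e^{-c_0M}+P\Big(\max_{s\le1}|B_s|_\infty>R-2\Big).$$
Fix $M$ and $R$, depending only on $d$, so that this is at most $\varepsilon_0$. Since $(\beta,\nu)\in\cD$, Lemma \ref{coarse} forces $Q(E)>\varepsilon_0$. Then \eqref{QE} gives \eqref{tail}.

We also have $Q[\overline W_t^2]\le Q[W_t^2]\le e^{\nu\lm^2t}$. Taking $A_0=\exp(\nu\lm^2t/(2-q))$, we get
$$Q[\overline W_t^q]\le1+\int_1^{A_0}qA^{q-1}Q(\overline W_t\ge A)\,dA+A_0^{q-2}Q[\overline W_t^2]=O(t^2).$$

It remains to pass from $\overline W$ to $W$. Given $B_1=y$, write $B_s=b_s+sy$ on $[0,1]$, with $b$ a standard bridge. For $y\in z+[0,1)^d$, the tube $V_1(B)$ lies in
$$\widehat V(b,z)=\{(s,x):0<s\le1,\ |x-b_s-sz|\le r+\sqrt d\},$$
whose volume depends only on $d$. Hence $P[\zeta_1\,|\,B_1=y]\le X_z:=e^\nu P[e^{|\beta|\eta(\widehat V(b,z))}]$, and $\sup_z\|X_z\|_q<\infty$. By the Markov property at time $1$, independence and Minkowski's inequality,
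$$\|W_{t+1}\|_q\le\sum_{z\in\Z^d}\Big(\sup_{z+[0,1)^d}g_1\Big)\|X_z\|_q\,\|\overline W_t\|_q\le C\|\overline W_t\|_q .$$

(b) We use Wu's inequality \cite[Proposition 3.1]{Wu}. Let $F$ be an integrable functional of $\eta$, and $D_zF=F(\eta+\delta_z)-F(\eta)$. If $D_zF\le b$ and $\nu\int(D_zF)^2dz\le v$, then
$$Q(F-Q[F]>h)\le\exp\Big\{-\frac h{2b}\ln\Big(1+\frac{bh}v\Big)\Big\},\qquad h>0.$$
For $F=\ln W_t$ and $z\in(0,t]\times\R^d$ we have $D_zF=\ln(1+\lm\mu_t(\chi_z))$, and $\int\mu_t(\chi_z)\,dz=t$. So we can take $b=|\beta|$ and $v=Ct$. In $\cL$, this gives $Q(W_t\ge1/2)\le e^{-ct}$ for some $c>0$ and all large $t$. By H\"older's inequality,
$$\tfrac12\le Q[W_t;W_t\ge\tfrac12]\le\|W_t\|_q\,e^{-ct(1-1/q)},$$
which proves (b). \qed

\section{Comparison of environments}

\subsection{Interpolation}

The next lemma adapts the differentiation in $\nu$ of \cite[Lemma 7.2.1]{CY13}.

\begin{lemma}\label{compare}
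\begin{description}
\item[(a)] Let $\lm_j=\lm(\beta_j)$, and suppose that $\nu_1f_q(\lm_1u)\le\nu_2f_q(\lm_2u)$ for all $u\in[0,1]$. If $(\beta_2,\nu_2)\in\cD$, then $(\beta_1,\nu_1)\in\cD$.
\item[(b)] With $b=\sqrt\nu\,|\lm|$, we have $\psi(be^{-|\beta|})\le\nu\lm-p(\beta,\nu)\le\psi(be^{|\beta|})$.
\end{description}
\end{lemma}

\noindent Proof: We restrict the path to $A_k=\{\max_{s\le t}|B_s|\le k\}$. Only the points in a bounded space-time set $K$ then matter. If $|F(\eta)|\le e^{C(1+\eta(K))}$, termwise differentiation of the Poisson series gives
$$\partial_\nu Q[F]=\int_KQ[F(\eta+\delta_z)-F(\eta)]\,dz.$$

(a) For $\theta\in[0,1]$, take independent Poisson processes $\eta^1,\eta^2$ with intensities $(1-\theta)\nu_1$ and $\theta\nu_2$. Put
$$Y=P\Big[\exp\big\{\beta_1\eta^1(V_t)+\beta_2\eta^2(V_t)-(1-\theta)\nu_1\lm_1t-\theta\nu_2\lm_2t\big\};A_k\Big],$$
and let $\mu$ be the corresponding Gibbs measure. Adding a point $z$ to $\eta^j$ multiplies $Y$ by $1+\lm_j\mu(\chi_z)$. Since $\int_K\mu(\chi_z)\,dz=t$, we obtain
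$$\frac d{d\theta}Q[Y^q]=\int_KQ\Big[Y^q\big\{\nu_2f_q(\lm_2\mu(\chi_z))-\nu_1f_q(\lm_1\mu(\chi_z))\big\}\Big]dz\ge0 .$$
Compare $\theta=0$ with $\theta=1$, and let $k\to\infty$ by monotone convergence. We find that $Q[W_t^q]$ is no larger at $(\beta_1,\nu_1)$ than at $(\beta_2,\nu_2)$. Proposition \ref{moment} concludes.

(b) Fix $b'\ge0$. Take $\eta$ with intensity $(1-\theta)\nu$, independent of $\xi$, and put
$$Y=P\Big[\exp\big\{\beta\eta(V_t)-(1-\theta)\nu\lm t+b'\sqrt\theta\,\xi(V_t)-\theta b'^2t/2\big\};A_k\Big].$$
The same formula and Gaussian integration by parts give
$$\frac d{d\theta}Q\ln Y=\int_KQ\Big[\nu f_0(\lm\mu(\chi_z))-\frac{b'^2}2\mu(\chi_z)^2\Big]dz .$$
For $u\in(0,1]$, Taylor's formula shows that $2f_0(\lm u)/(\lm u)^2\in[e^{-2|\beta|},e^{2|\beta|}]$. So the derivative is non-positive for $b'=be^{|\beta|}$ and non-negative for $b'=be^{-|\beta|}$. By Jensen's inequality $Q\ln Y>-\infty$, so we may let $k\to\infty$ by monotone convergence. Then divide by $t$ and let $t\to\infty$. \qed

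\begin{lemma}\label{calc}
\begin{description}
\item[(a)] $\alpha_q$ decreases on $(-1,\infty)$ from $1+d/2$ to $1+2/d$. Moreover $\alpha_q(u)-\alpha_0(u)$ has the sign of $u$.
\item[(b)] Fix $u\in(0,1]$. As functions of $\lm\in(-1,\infty)\setminus\{0\}$, the ratio $f_q(\lm u)/\lm^2$ is non-increasing and $f_q(\lm u)/f_q(\lm)$ is non-decreasing.
\end{description}
\end{lemma}

\noindent Proof: For $\theta\in\{0,q\}$, $f_\theta''(u)$ is a positive multiple of $(1+u)^{\theta-2}$, and $f_\theta(0)=f_\theta'(0)=0$. Hence
$$\frac1{\alpha_\theta(u)}=\frac{\int_0^1(1-s)(1+su)^{\theta-2}\,ds}{\int_0^1(1+su)^{\theta-2}\,ds}.$$
This is the mean of $1-s$ for a probability density on $[0,1]$. Increasing $u$ multiplies the density by a decreasing function of $s$, because $\theta<2$. So the mean increases. Changing $\theta$ from $0$ to $q$ multiplies the density by a multiple of $(1+su)^q$. This lowers the mean if $u>0$ and raises it if $u<0$. The limits $\alpha_q(-1)=q/(q-1)$ and $\alpha_q(\infty)=q$ follow from the definition. This proves (a).

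Both ratios in (b) extend continuously to $\lm=0$. The first one equals
$$q(q-1)u^2\int_0^1(1-s)(1+s\lm u)^{q-2}\,ds,$$
which is non-increasing in $\lm$. The logarithmic derivative of the second is $(\alpha_q(\lm u)-\alpha_q(\lm))/\lm$. By (a), it is non-negative for both signs of $\lm$. \qed

\subsection{Proofs of Theorem \ref{shape}, Corollary \ref{expo} and Theorem \ref{high}}

\noindent Proof of Theorem \ref{shape}: Let $\beta<\beta'$ be non-zero, and put $\lm'=\lm(\beta')$. By Lemmas \ref{calc}(b) and \ref{compare}(a),
$$(\beta,\nu)\in\cD\Rightarrow\Big(\beta',\nu\frac{\lm^2}{\lm'^2}\Big)\in\cD,\qquad
(\beta',\nu')\in\cD\Rightarrow\Big(\beta,\nu'\frac{f_q(\lm')}{f_q(\lm)}\Big)\in\cD.$$
Take $\nu=\nu_*(\beta)$ and $\nu'=\nu_*(\beta')$. \qed

Theorem \ref{shape} implies that $\nu_*$ is continuous. It decreases strictly from $\infty$ to $0$ on $(0,\infty)$, and increases strictly from $\nu_c$ to $\infty$ on $(-\infty,0)$. The inverses of these two branches are $\beta_c^+$ and $\beta_c^-$.

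\medskip\noindent Proof of Corollary \ref{expo}: Let $\lm_0$ and $\lm$ be the critical values of $\lm(\beta)$ at $\nu_0$ and $\nu$, on the same branch. Then $\lm/\lm_0\in(0,1)$ and
$$\ln\frac{f_q(\lm)}{f_q(\lm_0)}=-\int_{\lm/\lm_0}^1\alpha_q(s\lm_0)\,\frac{ds}s.$$
Put $\alpha=\alpha_q(\lm_0)$. By Theorem \ref{shape} and Lemma \ref{calc}(a), the positive branch satisfies
$$\nu_0/\nu\le f_q(\lm)/f_q(\lm_0)\le(\lm/\lm_0)^\alpha,\qquad \nu\lm^2\le\nu_0\lm_0^2.$$
On the negative branch all three inequalities are reversed. This gives \eqref{plus} and \eqref{minus}, and Lemma \ref{calc}(a) gives the uniform exponents.

For optimality, Theorem \ref{low} shows that $\nu_*\lm^\alpha\to\infty$ as $\beta\to\infty$ if $\alpha>q$. So the lower bound in \eqref{plus} fails for such $\alpha$ and small $\nu_0$. Theorem \ref{high}(a) shows that $\nu_*\lm^\alpha\to\infty$ as $\beta\searrow0$ if $\alpha<2$. So the upper bound fails for large $\nu$ if $1/2$ is replaced by such a $1/\alpha$. \qed

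\noindent Proof of Theorem \ref{high}: (a) Apply Lemma \ref{compare}(b) with $\nu=\nu_*(\beta)$, and with $\nu>\nu_*(\beta)$. We get
$$e^{-2|\beta|}\,\nu_*(\beta)\lm^2\le b_c^2\le e^{2|\beta|}\,\nu_*(\beta)\lm^2 .$$
So $0<b_c<\infty$. As $\beta\to0$, it follows that $\nu_*\lm^2\to b_c^2$ and $\nu_*f_q(\lm)\to q(q-1)b_c^2/2$. Theorem \ref{shape} now gives \eqref{sand} and its reversed form. Both bounds equal $b_c^2\beta^{-2}(1+O(\beta))$ as $\beta\to0$, which gives the expansion of $\beta_c^\pm$.

(b) Let $\beta\to-\infty$ in the reversed form of \eqref{sand}, and use $f_q(-1)=q-1$. This gives the bounds on $\nu_c$. For the other claim, let $\nu_0\searrow\nu_c$ in \eqref{minus} with $\alpha=1+d/2$, and note that $\lm^-(\nu_0)\to1$. \qed

\section{Low density, proof of Theorem \ref{low}}

\subsection{Outline of the argument}

In this section $\beta$ is large and positive. We put
$$S=\lm^{2/d},\qquad m(\beta,\nu)=c_*\,\nu\lm\,S\ln S=\frac{2c_*}d\,\nu\lm^q\ln\lm .$$
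Theorem \ref{low} is the statement that $m(\beta,\nu_*(\beta))\to1/2$. It follows from Propositions \ref{below} and \ref{above}.

Here is the informal reason for the value $1/2$. A chain of $n$ Poisson points with time gaps $s_i$ and displacements $x_i$ has weight close to $\prod\lm g_{s_i}(x_i)$. Integrating the $q$-th power of this weight gives the measure $m^n\prod d\sigma_i$, where $\sigma_i=\ln s_i/\ln S$. A chain counts only if it outweighs its subchains. This confines $\sigma$ to a polytope, whose volume turns out to be about $2^n$.

\subsection{The polytope of dominant chains}

Write $\Sigma^-(a_1,\dots,a_l)$ for the sum of the $a_i$ with one largest term left out. For $x\in(0,\infty)^n$, let $\cP(x)$ be the set of $\sigma\in[0,\infty)^n$ such that
\begin{equation}\label{poly}
\Sigma^-(\sigma_i,\dots,\sigma_{j+1})\le x_i+\dots+x_j\qquad\mbox{for all }1\le i\le j\le n,
\end{equation}
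with the convention $\sigma_{n+1}=\infty$. One may picture $n$ points with masses $x_i$, where $\sigma_i$ is the gap before the $i$-th point. We abbreviate $\cP_n(L)=\cP(L,\dots,L)$, and give volume $1$ to the polytope with $n=0$.

\begin{lemma}\label{volume}
We have $|\cP_n(L)|=v_nL^n$, where $v_n=2^{-n}\binom{2n}n$. In particular $2^n/(2n+1)\le v_n\le2^n$.
\end{lemma}

\noindent Proof: Let $F_n(x)$ be the sum of the volumes of $\cP(x')$ over the $n!$ rearrangements $x'$ of $x$. We show by induction that
\begin{equation}\label{multi}
F_n(x)=(2n-1)!!\ x_1\cdots x_n .
\end{equation}
The lemma follows, since $(2n-1)!!/n!=v_n$. The case $n=0$ holds with $(-1)!!=1$.

We first identify the face $\{\sigma_k=0\}$ of $\cP(x)$. On this face, the condition $(k,j)$ in \eqref{poly} is trivial if $j=k$. If $j>k$, it has the same left-hand side as the condition $(k+1,j)$, and so follows from it. The conditions $(i,k-1)$ are redundant in the same way. The remaining conditions say that $(\sigma_i)_{i\ne k}\in\cP(x^{(k)})$, where
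$$x^{(1)}=(x_2,\dots,x_n),\qquad x^{(k)}=(x_1,\dots,x_{k-2},\,x_{k-1}+x_k,\,x_{k+1},\dots,x_n)\quad(k\ge2).$$

Next, let $h=\min_i\sigma_i$. The conditions with $i=j$ imply $h\le\min_ix_i$. Subtracting $h$ from all coordinates of $\sigma$ and $x$ leaves \eqref{poly} unchanged. Splitting according to the index of the minimum, we obtain
\begin{equation}\label{rec}
|\cP(x)|=\sum_{k=1}^n\int_0^{\min x}\big|\cP\big((x-h)^{(k)}\big)\big|\,dh .
\end{equation}
Sum this over the rearrangements, and put $z=x-h$. By the induction hypothesis, the integrand becomes
$$(2n-3)!!\Big[\sum_i\prod_{l\ne i}z_l+\sum_{i\neq j}(z_i+z_j)\prod_{l\ne i,j}z_l\Big]=(2n-1)!!\sum_i\prod_{l\ne i}z_l ,$$
where the second sum is over ordered pairs. The last expression is $-(2n-1)!!\frac d{dh}\prod_l(x_l-h)$. Integrating gives \eqref{multi}. \qed

\begin{remark}\rm
In \eqref{rec}, masses decrease at unit speed and neighbours merge by adding their masses. This is the mechanism of the Derrida--Retaux equation \cite{DR,CDDS}, whose critical manifold is a level set of the first moment. That fact suggested \eqref{multi}.
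\end{remark}

\subsection{Below the critical curve}

Let $\phi(s)=\max(s,1)$. Consider an open interval $\Gamma\subset(0,\infty)$, bounded or not, and a set $I\subset\Gamma$ of $n$ points. Let $s_1,\dots,s_{n+1}$ be the lengths of the components of $\Gamma\setminus I$, from left to right. Define
$$w_\Gamma(I)=\frac{S^n\,\phi(|\Gamma|)}{\phi(s_1)\cdots\phi(s_{n+1})},$$
with $\phi(\infty)/\phi(\infty)=1$. Then $w_\Gamma(\emptyset)=1$. For $J\subset I$,
\begin{equation}\label{cocycle}
w_\Gamma(I)=w_\Gamma(J)\prod_{\Gamma'}w_{\Gamma'}(I\cap\Gamma'),
\end{equation}
where $\Gamma'$ runs over the components of $\Gamma\setminus J$.

\begin{lemma}\label{pin}
Fix $a>1$ and $m<1/2$. Let $\Pi$ be a Poisson process of rate $\rho$ on $(0,\infty)$, with $\rho S\ln S\le m$. If $S\ge S_0(a,m)$, then
$$\Xi=\sum_{I\subset\Pi,\ I\ {\rm finite}}w_{(0,\infty)}(I)^a$$
is finite with positive probability.
\end{lemma}

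\noindent Proof: Call a non-empty set $J$ {\em dominant} in $\Gamma$ if $w_\Gamma(J)\ge w_\Gamma(J')$ for all non-empty $J'\subset J$. Call $I$ {\em light} in $\Gamma$ if $w_\Gamma(I')\le1$ for all $I'\subset I$. Integrals over $n$-point sets are taken for the Lebesgue measure on increasing $n$-tuples.

\smallskip\noindent{\em Step 1: dominant sets.} Put $L=1+\ln(2S)$. We claim that, for $n\ge1$,
\begin{equation}\label{Delta}
\Delta_n:=\sup_\Gamma\rho^n\!\!\int_{|J|=n,\ J\ {\rm dominant}}\!\!\min\big(w_\Gamma(J)^a,1\big)\,dJ\ \le\ \frac a{a-1}(n+1)^{a+1}\rho S\,(2\rho SL)^{n-1}.
\end{equation}
Let $J$ be dominant. Remove its points with indices $i,\dots,j$, where $(i,j)\ne(1,n)$. By \eqref{cocycle},
$$\prod_{l=i}^{j+1}\phi(s_l)\le S^{j-i+1}\phi(s_i+\dots+s_{j+1})\le(2S)^{j-i+1}\max_{i\le l\le j+1}\phi(s_l),$$
where an infinite factor is cancelled throughout. Introduce $\sigma_l=\int_0^{s_l}ds/\phi(s)$. This is increasing in $s_l$, and at most $1+\ln\phi(s_l)$. Therefore
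\begin{equation}\label{runs}
\Sigma^-(\sigma_i,\dots,\sigma_{j+1})\le(j-i+1)L\qquad\mbox{for }(i,j)\ne(1,n).
\end{equation}

Split the integral according to the index $k$ of the longest gap. The case $k=1$ occurs only for bounded $\Gamma$, and is then the mirror image of $k=n+1$. So assume $k\ge2$, and parametrize $J$ by $(s_l)_{l\ne k}$. By \eqref{runs},
\begin{equation}\label{two}
(\sigma_2,\dots,\sigma_{k-1})\in\cP_{k-2}(L),\qquad(\sigma_{n+1},\sigma_n,\dots,\sigma_{k+1})\in\cP_{n+1-k}(L).
\end{equation}
These conditions do not involve $s_1$. Since $s_k$ is the longest gap,
$$w_\Gamma(J)\le(n+1)\frac b{s_1},\qquad\mbox{where}\quad b=\frac{S^n}{\prod_{l\ne1,k}\phi(s_l)}.$$
We integrate first in $s_1$, using $\int_0^\infty\min((b/s)^a,1)\,ds=ab/(a-1)$. We then integrate in the other $n-1$ variables, using $ds_l/\phi(s_l)=d\sigma_l$. By \eqref{two} and Lemma \ref{volume}, each $k$ contributes at most
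$$\rho^n\,(n+1)^a\,\frac a{a-1}\,S^n(2L)^{n-1}.$$
This proves \eqref{Delta}.

Choose $D>1$ with $2mD<1$. As $S\to\infty$, we have $\rho S\le m/\ln S\to0$ and $2\rho SL\le2m+o(1)$. So for $S$ large,
\begin{equation}\label{small}
\sum_{n\ge1}D^{n+1}\Delta_n\le\min(D-1,1/2).
\end{equation}

\noindent{\em Step 2: light sets.} Put
$$G_N=\sup_\Gamma\sum_{n=0}^N\rho^n\int_{|I|=n,\ I\ {\rm light}}w_\Gamma(I)^a\,dI,$$
so that $G_0=1$. Let $I$ be light and non-empty, and let $J$ maximize $w_\Gamma$ among the non-empty subsets of $I$. Then $J$ is dominant and $w_\Gamma(J)\le1$. By maximality and \eqref{cocycle}, $I\cap\Gamma'$ is light in $\Gamma'$ for each of the $|J|+1$ components $\Gamma'$ of $\Gamma\setminus J$. Each of these sets has fewer points than $I$. Integrating first over them and then over $J$, we get
$$G_N\le1+\sum_{n\ge1}G_{N-1}^{\,n+1}\,\Delta_n.$$
By \eqref{small} and induction, $G_N\le D$ for all $N$.

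\smallskip\noindent{\em Step 3: conclusion.} Take $\Gamma=(0,\infty)$. Let $H$ be the event that every finite subset of $\Pi$ has weight at most $1$. Outside $H$, the process $\Pi$ contains a dominant set of weight larger than $1$. By the Mecke formula, $\mathbb P(H^c)\le\sum_n\Delta_n\le1/2$. On $H$ all finite subsets of $\Pi$ are light, so $\mathbb E[\Xi;H]\le\sup_NG_N\le D$. \qed

\begin{proposition}\label{below}
Fix $m\in(0,1/2)$. If $\beta$ is large enough and $m(\beta,\nu)=m$, then $(\beta,\nu)\in\cD$.
\end{proposition}

\noindent Proof: As in Birkner's criterion \cite{Bi}, we average the size-biased partition function over the environment off the spine. Choose $\gamma\in(2/d,1)$ so close to $2/d$ that $mc_\gamma/c_*<1/2$, and put $a=\gamma d/2>1$.

For $I=\{t_1<\dots<t_n\}$, let $s_i=t_i-t_{i-1}$, with $t_0=0$, and let $F_I(x)=P[\prod_i\chi_{t_i,x_i}]$. This is the density of $(B_{t_i}+e_i)_{i\le n}$, with $e_i$ independent and uniform in $U(0)$. We claim that
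\begin{equation}\label{young}
\int F_I^{1+\gamma}\,dx\le\prod_{i=1}^n\min\big(1,(c_\gamma/s_i)^a\big).
\end{equation}
Indeed, condition on $e_i$ when $s_i\ge c_\gamma$, and on $B_{t_i}-B_{t_{i-1}}$ when $s_i<c_\gamma$. The vector $(B_{t_i}+e_i)_i$ is then an affine image of the $n$ remaining independent variables, by a triangular map with unit diagonal. By \eqref{heat}, the power $1+\gamma$ of its conditional density has integral equal to the right-hand side of \eqref{young}. Jensen's inequality removes the conditioning.

Now let $\eta$ be given by \eqref{spine}. Since $e^{\beta\chi}=1+\lm\chi$, the average of $W_t$ over $\eta^0$ is
$$\sum_{I\subset\Pi\cap(0,t]}\lm^{|I|}F_I\big((B_\tau+e_\tau)_{\tau\in I}\big).$$
We apply Jensen's inequality in $\eta^0$, then the subadditivity of $u\mapsto u^\gamma$, and then \eqref{young}. As $\lm^\gamma=S^a$, this gives
$$\mathbb E[W_t^\gamma\,|\,\Pi]\le\sum_{I\subset\Pi}\lm^{\gamma|I|}\int F_I^{1+\gamma}\,dx\le\sum_{I\subset\Pi}\prod_i\Big(\frac S{\phi(s_i/c_\gamma)}\Big)^a.$$
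The last sum is the variable $\Xi$ for the process $\Pi/c_\gamma$. Its rate $\rho=c_\gamma\nu\lm$ satisfies $\rho S\ln S=mc_\gamma/c_*<1/2$. So Lemma \ref{pin} applies for large $\beta$.

By Markov's inequality given $\Pi$, there are then $M,\delta>0$ such that, for all $t$,
$$Q[W_t;W_t\le M]=\widetilde Q_t(W_t\le M)\ge\delta.$$
Hence $Q(W_t\ge\delta/2)\ge\delta/(2M)$ for all $t$. By Theorem \ref{old}(a), $p=\nu\lm$. \qed

\subsection{Above the critical curve}

\begin{proposition}\label{above}
Fix $m>1/2$. If $\beta$ is large enough and $m(\beta,\nu)=m$, then $(\beta,\nu)\in\cL$.
\end{proposition}

\noindent Proof: We show that $Q[W_t^q]$ grows exponentially along a sequence, and conclude by Proposition \ref{moment}(a). Put $\rho=\nu\lm$, so that $c_*\rho S\ln S=m$. By Lemma \ref{volume}, we can fix $\delta\in(0,1/2)$ and $n$, independent of $\beta$, such that
$$\Theta:=\big(m(1-2\delta)\big)^nv_n>2^q .$$
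Let $\cA$ be the set of $(s_1,\dots,s_n)$ such that $(\ln s_i/\ln S-\delta)_{i\le n}\in\cP_n(1-2\delta)$. On $\cA$, with $s_{n+1}=\infty$,
\begin{equation}\label{margin}
S^\delta\le s_i\le S^n,\qquad\Sigma^-(\ln s_i,\dots,\ln s_{j+1})\le(j-i+1)(1-\delta)\ln S .
\end{equation}
Moreover,
\begin{equation}\label{Theta}
\rho^n\int_\cA\prod_{i=1}^n\frac{c_*S}{s_i}\,ds=\Theta .
\end{equation}
A {\em block} is a set $\{t_1<\dots<t_n\}$ whose gaps $t_i-t_{i-1}$, with $t_0=0$, form an element of $\cA$. Every block ends by time $T=nS^n$.

\smallskip\noindent{\em Step 1: a block is typically alone.} Fix a block $I$. We claim that, uniformly in $I$,
\begin{equation}\label{alone}
\mathbb P\big(\Pi\cup I\mbox{ contains a block }I'\ne I\big)=O(S^{-\delta}).
\end{equation}
Such an $I'$ has $n$ points, so it contains a point of $\Pi$. Consider a maximal run of consecutive points of $I'$ that belong to $\Pi$, and let $l$ be its length. Its left neighbour is in $I\cup\{0\}$ and its right neighbour is in $I\cup\{\infty\}$.

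There are at most $(n+1)^3$ choices for these neighbours and for the index of the longest of the $l+1$ adjacent gaps. Once they are fixed, the run is parametrized by the other $l$ gaps. By \eqref{margin}, these lie in $[1,S^n]$ and have product at most $S^{(1-\delta)l}$. The set of such gaps has volume at most
$$S^{(1-\delta)l}\int_{[1,S^n]^l}\prod_i\frac{ds_i}{s_i}=\big(nS^{1-\delta}\ln S\big)^l.$$
By the Mecke formula, the probability in \eqref{alone} is at most $(n+1)^3\sum_{l=1}^n(n\rho S^{1-\delta}\ln S)^l$. As $\rho S\ln S=m/c_*$, this proves \eqref{alone}.

If $\Pi$ contains a block, select one that ends first, breaking ties lexicographically. Let $Y=\prod_i(c_*S/s_i)$ for the selected block, and $Y=0$ if there is none. We keep only the event that $\Pi$ contains exactly one block. The Mecke formula, \eqref{Theta} and \eqref{alone} then give
\begin{equation}\label{EY}
\mathbb E[Y]\ge\big(1-O(S^{-\delta})\big)\,\Theta .
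\end{equation}

\noindent{\em Step 2: a test function.} For $k\ge1$, define
$$\Phi_k(\eta)=\sup\prod_{i=1}^{kn}\big(\lm\,g_{t_i-t_{i-1}}(x_i-x_{i-1})\big)^{q-1},\qquad(t_0,x_0)=(0,0).$$
The supremum is over sequences $(t_i,x_i)_{1\le i\le kn}$ of points of $\eta$ such that each of the $k$ successive groups of $n$ time gaps belongs to $\cA$. It is $0$ if there is no such sequence. Bound the supremum by a sum, and use the Mecke formula with $\int g_s^q=c_*/s$. Since $\nu\lm^q=\rho S$, \eqref{Theta} gives
\begin{equation}\label{upper}
Q\big[\Phi_k^{q/(q-1)}\big]\le\Theta^k .
\end{equation}

Under $\widetilde Q_{kT}$, we bound $\Phi_k$ from below with the points carried by the spine in \eqref{spine}. Select a block of $\Pi$ as in Step 1. Its last point is a stopping time for $\Pi$. Restart from that point, and continue until $k$ blocks are selected or the selection fails. The selection depends on $\Pi$ only.

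Each displacement between selected points is an increment of the spine plus a vector of norm at most $2r$. By scaling and dominated convergence, as $s\to\infty$,
$$\int g_s(z)\inf_{|y|\le2r}\big(\lm g_s(z+y)\big)^{q-1}dz=(1+o(1))\,\frac{c_*S}s ,$$
where the $o(1)$ does not depend on $\lm$. All selected gaps are at least $S^\delta$, and the increments of the spine are independent given $\Pi$. By the strong Markov property of $\Pi$ and \eqref{EY}, for $\beta$ large and all $k$,
\begin{equation}\label{lower}
Q[W_{kT}\Phi_k]=\widetilde Q_{kT}[\Phi_k]\ge\big((1-o(1))^n\,\mathbb E[Y]\big)^k\ge(\Theta/2)^k .
\end{equation}
Finally, H\"older's inequality, \eqref{upper} and \eqref{lower} yield
$$\|W_{kT}\|_q\ge\frac{(\Theta/2)^k}{\Theta^{k(q-1)/q}}=\Big(\frac{\Theta^{1/q}}2\Big)^k.$$
This grows exponentially in $k$, because $\Theta>2^q$. \qed

\noindent Proof of Theorem \ref{low}: Propositions \ref{below} and \ref{above} give $m(\beta,\nu_*(\beta))\to1/2$. That is,
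$$\nu_*(\beta)\,\lm^q\ln\lm\longrightarrow K:=\frac d{4c_*}=\frac{\pi d}2\,q^{d/2},$$
which is the first claim. For $\beta=\beta_c^+(\nu)$ it reads $q\beta+\ln\beta=\ln(K/\nu)+o(1)$. Hence $\ln\beta=\ln\ln(1/\nu)-\ln q+o(1)$, and the expansion follows. \qed

\end{document}
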